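# On Kolmogorov's strong law for functions of a non-stationary Gaussian sequence, with an application to multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much correlation a Gaussian sequence $(X_i)$, not assumed to be stationary, can carry while the strong law of large numbers still holds for $(f(X_i))$. For merely integrable $f$, the known sufficient condition is that the correlations be summable. We show that the exact threshold is a decay of order $1/(\log n\,\log\log n)$, under which a weak type $(1,1)$ maximal inequality also holds. For $f\in L^p$ with $p>1$, and for the Glivenko–Cantelli theorem, the exact threshold is $o(1/\log\log n)$. For a decay $(\log n)^{-\beta}$ with $0<\beta<1$, the strong law holds on $L(\log L)^\alpha$ if and only if $\alpha\ge 1/\beta$. The sufficient conditions do not depend on the order of the variables. We apply them to the Benjamini–Hochberg procedure and to running averages of e-values.

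**AMS subject classifications:** Primary 60F15; secondary 60G15, 62J15.

**Keywords:** strong law of large numbers, Gaussian subordination, maximal inequality, Wiener chaos, hypercontractivity, false discovery proportion.

## 1. Introduction

### 1.1. Motivation and background

Kolmogorov's strong law needs only a first moment. This remains true under pairwise independence (Etemadi, 1981) and, by Birkhoff's theorem, for stationary ergodic sequences. In many applications neither structure is available. Test statistics are correlated and listed in an arbitrary order, and a stationary process is no longer stationary once it is observed at irregular times.

A standard model for such data is $f(X_1),f(X_2),\dots$, where $(X_i)$ is a Gaussian sequence with $\mathcal N(0,1)$ marginals and correlations $r_{ij}$. Beśka and Ciesielski (2006) proved that

$$
\frac1n\sum_{i=1}^n f(X_i)\longrightarrow \mathbb E f(X_1)\quad\text{a.s.}\tag{1}
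$$

for every integrable $f$, provided that $\sup_i\sum_j|r_{ij}|<\infty$. This assumption excludes long-range dependence. It leaves open the problem solved here: *what is the slowest decay of the correlations that guarantees (1)?*

### 1.2. Presentation of the main result

Let $\rho:\{1,2,\dots\}\to[0,1]$ be nonincreasing with limit $0$. Denote by $\mathcal G(\rho)$ the class of Gaussian sequences with $\mathcal N(0,1)$ marginals such that $|r_{ij}|\le\rho(|i-j|)$ for $i\ne j$. Function spaces refer to the standard Gaussian measure. We prove the following equivalences.

**(i)** Fix $1<p\le\infty$. Then (1) holds throughout $\mathcal G(\rho)$ for all $f\in L^p$ if and only if
$$\rho(n)\log\log n\to0 .$$

**(ii)** The convergence (1) holds throughout $\mathcal G(\rho)$ for all $f\in L^1$ if and only if
$$\sup_{n\ge3}\ \rho(n)\log n\,\log\log n<\infty .$$

**(iii)** Let $\rho(n)=(\log(e+n))^{-\beta}$ with $0<\beta<1$, and let $\alpha\geq 0$. Then (1) holds throughout $\mathcal G(\rho)$ for all $f\in L(\log L)^\alpha$ if and only if $\alpha\ge1/\beta$.

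The rate in (ii) can be understood as follows. Suppose that a block of $n$ variables shares a factor $\sqrt{\rho(n)}\,Z$. This factor multiplies the mean of $e^{ux-u^2/2}$ by about $\exp(u\sqrt{\rho(n)}\,Z)$. These functions all have $L^1$ norm one, and a sample of size $n$ sees their mass for $u$ up to order $\sqrt{\log n}$. Among $\log n$ independent blocks, $Z$ reaches order $\sqrt{\log\log n}$. Condition (ii) says that the resulting exponent stays bounded.

### 1.3. Relation to existing literature

For integrable $f$, the closest results known to us are that of Beśka and Ciesielski (2006) and its vector-valued extension by Veraar (2009). Both assume summable correlations. For bounded $f$, the variance criterion of Lyons (1988) gives (1) when $\sum_n\rho(n)/n<\infty$. That criterion is used in multiple testing, for instance by Fan et al. (2012). It fails at the rate in (ii), although (ii) covers every integrable function.

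Strong laws under $\rho$-mixing (Shao, 1995) are of a different nature. They control the correlation between the whole past and the whole future, whereas we only control pairs. For convergence of the empirical distribution function in $L^2$, no rate is needed (Azriel and Schwartzman, 2015). For Lipschitz $f$, sufficiency in (i) can also be derived from Gaussian concentration, so the main content of the paper lies in (ii) and (iii).

Our proof uses several known tools:

- The variance of each Hermite component is controlled by the average of the corresponding power of the correlations. This is done for non-stationary vectors by Schwartzman and Lin (2011) and Delattre and Roquain (2012). See Arcones (1994) for vector-valued observations.
- The truncation is the classical one, as in Etemadi (1981).
- Hermite coefficients are bounded by the "level-$k$" argument, which goes back to Kahn et al. (1988). See O'Donnell (2014, Chapter 9).
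- The counterexamples extract a common factor from a convex correlation function, as in Mittal and Ylvisaker (1975).

The new point is to cut the Hermite expansion at a degree of order $\log n/\log\log n$. Above this degree, the variables have the second-moment behavior of uncorrelated ones. Below it, hypercontractivity needs only the $L^1$ norm of $f$ and the truncation level.

### 1.4. Organization of the paper

Section 2 introduces the framework and the basic chaos estimates. Section 3 states the results and gives examples, and Section 4 treats multiple testing. The sufficient conditions are proved in Section 5 and their optimality in Section 6. Two lemmas used for the counterexamples are proved in the appendix.

## 2. Preliminaries: correlation profile and chaos estimates

Let $\mathcal H$ be a Hilbert space of centered jointly Gaussian variables, and let $\mathcal H_1,\mathcal H_2,\dots$ be closed subspaces. Put
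$$
\rho_{ij}=\sup\{\mathbb E\,\xi\eta:\ \xi\in\mathcal H_i,\ \eta\in\mathcal H_j,\ \|\xi\|_2\le1,\ \|\eta\|_2\le1\}.
$$
A family $(Y_i)$ is called *subordinated* if each $Y_i$ is $\sigma(\mathcal H_i)$-measurable. The setting of the introduction is $\mathcal H_i=\mathbb RX_i$, $\rho_{ij}=|r_{ij}|$ and $Y_i=f(X_i)$.

Define the *correlation profile*
$$
\rho^*(k)=\inf\big\{x\ge0:\ \#\{j:\rho_{ij}>x\}\le k\ \text{ for all } i\big\},\qquad k\ge1 .
$$
Every row of $(\rho_{ij})$ has at most $k$ entries larger than $\rho^*(k)$. The profile is unchanged by permutations and cannot increase when variables are deleted. In the class $\mathcal G(\rho)$ we have $\rho^*(2k)\le\rho(k)$.

Set $b_n=\rho^*(\lfloor\sqrt n\rfloor)$. Then, for $\ell\geq 1$,
$$
s_n(\ell):=n^{-2}\sum_{i,j\le n}\rho_{ij}^{\,\ell}\ \le\ b_n^{\ell}+n^{-1/2}.\tag{2}
$$

Let $J_\ell$ be the orthogonal projection onto the $\ell$-th Wiener chaos of $\mathcal H$. We use two classical facts (Janson, 1997, Chapters 4 and 5). The first is a consequence of the hypercontractive inequality of Nelson (1973):
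$$
\|J_\ell V\|_r\le (r-1)^{\ell/2}\|J_\ell V\|_2,\qquad V\in L^2,\ r\ge2.\tag{3}
$$
The second is that, for subordinated $V_i\in L^2$,
$$
|\mathbb E[J_\ell V_i\,J_\ell V_j]|\le\rho_{ij}^{\,\ell}\,\|J_\ell V_i\|_2\|J_\ell V_j\|_2 .\tag{4}
$$
Indeed, $J_\ell V_i$ corresponds to a tensor in $\mathcal H_i^{\otimes\ell}$, and the projections $P_i$ onto $\mathcal H_i$ satisfy $\|(P_jP_i)^{\otimes \ell}\|=\rho_{ij}^{\,\ell}$.

Let $q\ge2$ and $q'=q/(q-1)$. Applying Hölder's inequality and (3) to $\|J_\ell V\|_2^2=\mathbb E[V J_\ell V]$ shows that, if $0\le V\le T$,
$$
\|J_\ell V\|_2\ \le\ q^{\ell/2}\|V\|_{q'}\ \le\ q^{\ell/2}\,(\mathbb EV)^{1-1/q}\,T^{1/q}.\tag{5}
$$

**Lemma 2.1.** *Let $V_1,\dots,V_n\in L^2$ be subordinated and let $K\ge1$ be an integer. Write*
$$\frac1n\sum_{i\le n}(V_i-\mathbb EV_i)=L+R,$$
*where $L$ collects the chaoses of order $1\le\ell<K$ and $R$ those of order $\ell\ge K$. Then, for $r\geq 2$,*
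$$
\mathbb ER^2\le s_n(K)\max_i\mathbb EV_i^2,\tag{6}
$$
$$
\|L\|_r\le\sum_{1\le\ell<K}r^{\ell/2}\big(b_n^{\ell/2}+n^{-1/4}\big)\max_i\|J_\ell V_i\|_2 .\tag{7}
$$

*Proof.* By (4) and the Cauchy–Schwarz inequality,
$$\sum_{\ell\ge K}|\mathbb E[J_\ell V_iJ_\ell V_j]|\le\rho_{ij}^K\|V_i\|_2\|V_j\|_2.$$
Averaging over $i,j$ gives (6). Again by (4),
$$\Big\|n^{-1}\sum_iJ_\ell V_i\Big\|_2\le s_n(\ell)^{1/2}\max_i\|J_\ell V_i\|_2.$$
Now (2), (3) and the triangle inequality give (7). ∎

## 3. Main result

### 3.1. Statement

Consider the following assumptions:
$$
\rho^*(n)\log\log n\to0;\tag{$H_1$}
$$
$$
\rho^*(n)\le \frac{A}{\log n\,\log\log n}\quad\text{for some }A<\infty\text{ and all }n\ge3;\tag{$H_2$}
$$
$$
\rho^*(n)=O\big((\log n)^{-\beta}\big)\quad\text{for some }\beta\in(0,1).\tag{$H_3$}
$$

**Theorem 3.1.** *Let $(Y_i)$ be subordinated and identically distributed. Then $n^{-1}\sum_{i\le n}Y_i\to\mathbb EY_1$ a.s. in each of the following cases:*

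*(i) $(H_1)$ holds and $\mathbb E|Y_1|^p<\infty$ for some $p>1$;*

*(ii) $(H_2)$ holds and $\mathbb E|Y_1|<\infty$;*

*(iii) $(H_3)$ holds and $\mathbb E\big[|Y_1|\log^{1/\beta}(e+|Y_1|)\big]<\infty$.*

*In case (ii), there is moreover a constant $C_A$, depending only on $A$, such that*
$$
\mathbb P\Big(\sup_{n\ge1}\frac1n\sum_{i\le n}|Y_i|>\lambda\Big)\le\frac{C_A\,\mathbb E|Y_1|}{\lambda},\qquad\lambda>0.\tag{8}
$$

Each of these conditions is optimal, even among subsequences of a stationary sequence.

**Theorem 3.2.** *Let $(\xi_t)$ be a stationary Gaussian sequence with $\mathcal N(0,1)$ marginals. Assume that its correlation function $\rho$ is convex on $\{0,1,\dots\}$ and decreases to $0$. In each case below, there exist deterministic times $t_1<t_2<\cdots$ for which the stated conclusion holds.*

*(i) If $\rho(n)\log\log n\not\to0$, then a.s. $n^{-1}\sum_{i\le n}\mathbf 1\{\xi_{t_i}>0\}$ does not converge to $1/2$.*

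*(ii) If $\rho(n)\log n\log\log n$ is unbounded, there is a continuous $f\ge0$ in $L^1$ such that*
$$
\limsup_{n}\ \frac1n\sum_{i\le n}f(\xi_{t_i})=\infty\quad\text{a.s.}\tag{9}
$$

*(iii) If $\rho(n)\sim c(\log n)^{-\beta}$ with $c>0$ and $0<\beta<1$, and if $0\le\alpha<1/\beta$, then (9) holds for some continuous $f\ge0$ in $L(\log L)^\alpha$.*

**Corollary 3.3.** *The equivalences (i), (ii) and (iii) of Section 1.2 hold.*

*Proof.* Sufficiency follows from Theorem 3.1 and $\rho^*(2k)\le\rho(k)$.

For necessity in (i) and (ii), put $\tilde\rho(0)=1$ and $\tilde\rho(t)=\sup_{n\ge1}\rho(n)(1-t/n)_+$ for $t\ge1$. This sequence is convex and nonincreasing, and
$$\rho(2t)/2\le\tilde\rho(t)\le\rho(t),\qquad t\ge1.$$
By Pólya's criterion (recalled in the appendix), it is a correlation function. It violates the rate condition whenever $\rho$ does. Since $|t_i-t_j|\ge|i-j|$, the subsequence given by Theorem 3.2 belongs to $\mathcal G(\rho)$.

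In (iii), $\rho$ is itself a convex correlation function, so Theorem 3.2 applies directly. ∎

### 3.2. Examples

**Bounded correlation operator.** If $\Gamma=(r_{ij})$ is bounded on $\ell^2$, its rows have Euclidean norm at most $\|\Gamma\|$. Thus $\rho^*(k)\le\|\Gamma\|k^{-1/2}$ and $(H_2)$ holds. This contains the summable case. More generally, $(H_2)$ holds whenever $\sup_i\sum_j|r_{ij}|^d<\infty$ for some finite $d$.

**Long-range dependence.** Consider a Gaussian field on $\mathbb Z^D$ with unit variances and correlations $O(|x-y|^{-a})$, where $a>0$. Examples are fractional Gaussian noise and the normalized free field in dimension $D\ge3$. Here $\rho^*(k)=O(k^{-a/D})$. Hence (1) holds for every integrable $f$, along every deterministic sequence of distinct sites.

**Ergodic averages along subsequences.** For the process of Theorem 3.2, Birkhoff's theorem gives (1) along $t_i=i$, with no rate condition. The same conclusion along *all* increasing sequences, for all $f\in L^1$, is equivalent to the boundedness of $\rho(n)\log n\log\log n$. It matters here that $f$ depends on one coordinate: for general functions of the trajectory, such a statement is false (Krengel, 1971).

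**Berman's condition.** A stationary Gaussian sequence with $\rho(n)\log n\to0$ has the same limit law for maxima as an independent one (Berman, 1964). This condition does not suffice for (1) in $\mathcal G(\rho)$, as the rate $\rho(n)\sim1/(\log n\sqrt{\log\log n})$ shows.

## 4. Application to multiple testing

In this section $(X_i)$ is a Gaussian sequence with $\mathcal N(0,1)$ marginals, and $\alpha\in(0,1)$ is a testing level. We write $\overline\Phi$ for the standard Gaussian upper tail function.

### 4.1. Almost sure limit of the false discovery proportion

Let $h_i\in\{0,1\}$ be deterministic, let $\mu>0$, and set $p_i=\overline\Phi(X_i+\mu h_i)$. Suppose that the proportion of true nulls ($h_i=0$) among the first $m$ indices tends to $\pi_0\in(0,1)$.

Let $\widehat G_m$ be the empirical distribution function of $p_1,\dots,p_m$. The procedure of Benjamini and Hochberg (1995) rejects the $p$-values that are at most
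$$\hat t_m=\max\{t\in[0,1]:\widehat G_m(t)\ge t/\alpha\}.$$
Let $\mathrm{FDP}_m$ be the proportion of true nulls among the rejections.

**Corollary 4.1.** *Under $(H_1)$, $\mathrm{FDP}_m\to\pi_0\alpha$ a.s., wherever the true nulls are located.*

*Proof.* The null and non-null subsequences both inherit $(H_1)$. By Theorem 3.1(i) and monotonicity, their empirical distribution functions converge uniformly, a.s. The rest is the argument of Storey et al. (2004). The limit of $\widehat G_m$ is
$$G(t)=\pi_0t+(1-\pi_0)\overline\Phi\big(\overline\Phi^{-1}(t)-\mu\big).$$
The ratio $G(t)/t$ decreases strictly from $\infty$ to $1$, so it equals $1/\alpha$ at a unique $t^\star\in(0,1)$. Uniform convergence gives $\hat t_m\to t^\star$. Therefore $\mathrm{FDP}_m\to\pi_0t^\star/G(t^\star)=\pi_0\alpha$. ∎

### 4.2. Monitoring an average of e-values

If $f\ge0$ and $\mathbb Ef(X_1)=1$, the variables $f(X_i)$ are e-values. For fixed $n$, their average is an e-value under any dependence (Vovk and Wang, 2021). The next result concerns what happens when the average is monitored as $n$ grows.

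**Corollary 4.2.** *Under $(H_2)$, the test that rejects as soon as $n^{-1}\sum_{i\le n}f(X_i)>C_A/\alpha$ has level at most $\alpha$, for every such $f$. If $\rho(n)\log n\log\log n$ is unbounded, there are a sequence in $\mathcal G(\rho)$ and such an $f$ for which every finite threshold is crossed a.s.*

*Proof.* The first claim is (8). For the second, apply Theorem 3.2(ii) to the function $\tilde\rho$ from the proof of Corollary 3.3, and normalize $f$. ∎

## 5. Proof of Theorem 3.1

### 5.1. Reduction and a deviation bound

Treating positive and negative parts separately, we assume that $Y_i\ge0$. For a family $(V_i)$, write $\overline V_n=n^{-1}\sum_{i\le n}V_i$.

To prove convergence, it is enough to show that for all $a>1$ and $\delta>0$,
$$
\sum_k\mathbb P\big(|\overline Y_{n_k}-\mathbb EY_1|>\delta\big)<\infty,\qquad n_k=\lceil a^k\rceil.\tag{10}
$$
Indeed, the Borel–Cantelli lemma and the monotonicity of the partial sums then place all limit points of $\overline Y_n$ in $[a^{-1}\mathbb EY_1,\ a\,\mathbb EY_1]$, a.s. We conclude by letting $a\downarrow1$ along a sequence. Note that a bound $O((\log n)^{-\gamma})$ with $\gamma>1$ is summable along $(n_k)$.

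**Proposition 5.1.** *Fix $\theta\in(0,1)$, and put $T_n=\exp((\log n)^\theta)$ and $V_i=Y_i\mathbf 1\{Y_i\le T_n\}$. Suppose that for large $n$ there are $q_n\in[2,\log n]$ such that*
$$\|V_1\|_{q_n'}=O(1)\qquad\text{and}\qquad q_nb_n\log\log n\to0.$$
*Then $\mathbb P(|\overline V_n-\mathbb EV_1|>\delta)=O((\log n)^{-2})$ for every $\delta>0$.*

*Proof.* Apply Lemma 2.1 with $K=\lceil3(\log n)^\theta\rceil$ and $r=2\log\log n$. For large $n$ we have $b_n\le1/e$, so (2) and (6) give
$$
\mathbb ER^2\le T_n^2(e^{-K}+n^{-1/2})\le T_n^{-1}+T_n^2n^{-1/2}=O((\log n)^{-2}).
$$
By (5) and (7),
$$
\|L\|_r\le C\sum_{\ell\ge1}(rq_nb_n)^{\ell/2}+CK(rq_n)^{K/2}n^{-1/4}.
$$
The first term tends to $0$ by assumption. The second does too, because $K\log(rq_n)=o(\log n)$. Hence $\|L\|_r\le\delta/(2e)$ for large $n$, and Markov's inequality gives
$$\mathbb P(|L|>\delta/2)\le e^{-r}=(\log n)^{-2}.$$
Chebyshev's inequality for $R$ completes the proof. ∎

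### 5.2. Convergence under $(H_1)$

We may assume that $p\le2$. Proposition 5.1 applies with $\theta=1/2$ and $q_n=p/(p-1)$. The remainder $W_i=Y_i\mathbf 1\{Y_i>T_n\}$ satisfies
$$
\mathbb P(|\overline W_n-\mathbb EW_1|>\delta)\le 2\delta^{-1}\mathbb EW_1\le2\delta^{-1}T_n^{1-p}\,\mathbb EY_1^p=O((\log n)^{-2}).
$$
This gives (10) and proves (i).

### 5.3. Maximal inequality and convergence under $(H_2)$

Put $\varepsilon=\mathbb EY_1$. By scaling, (8) follows from
$$
\mathbb P\big(\sup_n\overline Y_n>6\big)\le C\varepsilon,\tag{11}
$$
with $C$ depending only on $A$. It suffices to prove (11) for $\varepsilon\le\varepsilon_0$, where $\varepsilon_0\in(0,1]$ depends only on $A$ and is chosen below.

**Truncation.** The event that $Y_i>i$ for some $i$ has probability at most $\sum_i\mathbb P(Y_1>i)\le\varepsilon$. Outside this event, $\sup_n\overline Y_n\le2\sup_{j\ge0}M_j$, where
$$
M_j=2^{-j}\sum_{i\le2^j}Y_i\mathbf 1\{Y_i\le2^j\}.
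$$
It therefore remains to show that $\sum_j\mathbb P(M_j>3)\le C\varepsilon$. By Markov's inequality, each term with $j<20$ is at most $\varepsilon/3$.

For $j\ge20$, apply Lemma 2.1 with
$$
n=2^j,\qquad V_i=Y_i\mathbf 1\{Y_i\le n\},\qquad K=\Big\lceil\frac{2j}{\log_2j}\Big\rceil,\qquad r=2+2\log j\le3\log j .
$$
This gives $M_j=\mathbb EM_j+L_j+R_j$. Since $\mathbb EM_j\le1$,
$$
\mathbb P(M_j>3)\le\mathbb P(|R_j|>1)+\mathbb P(|L_j|>1).\tag{12}
$$

**Orders $\ell\ge K$.** By $(H_2)$, there is an integer $s_0\ge3$, depending only on $A$, such that $\rho^*(2^s)\le1/s$ for $s\ge s_0$. The function $s/\log_2s$ increases for $s\ge3$, so $K\log_2s\ge2s$ for $3\le s\le j$. Consequently,
$$\rho^*(2^s)^K\le4^{-s},\qquad s_0\le s\le j.$$

Arrange the first $n$ entries of a row of $(\rho_{ii'})$ in decreasing order. Those of rank in $(2^s,2^{s+1}]$ are at most $\rho^*(2^s)$. Hence
$$
n\,s_n(K)\le1+\sum_{s=0}^{j-1}2^s\rho^*(2^s)^K\le D:=2^{s_0}+1 .
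$$
By (6) and Chebyshev's inequality,
$$
\sum_{j\ge20}\mathbb P(|R_j|>1)\le D\,\mathbb E\Big[Y_1^2\sum_{j\ge0:\,2^j\ge Y_1}2^{-j}\Big]\le2D\varepsilon.\tag{13}
$$

**Orders $1\le\ell<K$.** Here $\ell\le j/2$, so we may use (5) with $q=j/\ell\ge2$ and $T=2^j$. As $\varepsilon\le1$, this gives
$$
\|J_\ell V_i\|_2\le\varepsilon^{1/2}(4j/\ell)^{\ell/2}.
$$
For $j\ge20$ we have $\log\lfloor\sqrt n\rfloor\ge(j\log2)/3\ge\sqrt j$. Thus $(H_2)$ yields $b_n\le9A/(j\log j)$, and (7) becomes
$$
\|L_j\|_r\le\varepsilon^{1/2}\bigg[\sum_{\ell\ge1}\Big(\frac{108A}{\ell}\Big)^{\ell/2}+2^{-j/4}\sum_{1\le\ell<K}\Big(\frac{12j\log j}{\ell}\Big)^{\ell/2}\bigg].\tag{14}
$$

The first series converges for every $A$. The terms of the second sum increase with $\ell$ up to $\ell=K$, and $12j\log j/K\le9(\log j)^2$. The second term in the bracket is therefore at most $2^{-j/4}K(3\log j)^K$. This is bounded uniformly in $j$, because $K\log\log j=o(j)$.

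We conclude that $\|L_j\|_r\le B\varepsilon^{1/2}$, with $B\ge1$ depending only on $A$. Take $\varepsilon_0=(eB)^{-2}$. Then
$$
\mathbb P(|L_j|>1)\le(B\varepsilon^{1/2})^{2+2\log j}\le B^2\varepsilon\,j^{-2}.\tag{15}
$$
Combining (12), (13) and (15) proves (11), and hence (8).

**Convergence.** Fix $M>0$. Since $(H_2)$ implies $(H_1)$, part (i) gives the strong law for $\min(Y_i,M)$. Let $\varepsilon_M=\mathbb E(Y_1-M)_+$. Applying (8) to $(Y_i-M)_+$ gives
$$
\mathbb P\big(\limsup_n|\overline Y_n-\mathbb EY_1|>\delta+\varepsilon_M\big)\le C_A\varepsilon_M/\delta .
$$
Letting $M\to\infty$ and then $\delta\to0$ proves (ii).

### 5.4. Convergence under $(H_3)$

Put $\theta=3\beta/4$ and $H=(\log n)^\beta$. Split $Y_i=V_i+U_i+W_i$, where
$$
V_i=Y_i\mathbf 1\{Y_i\le T_n\},\qquad U_i=Y_i\mathbf 1\{T_n<Y_i\le e^H\},\qquad W_i=Y_i\mathbf 1\{Y_i>e^H\}.
$$
We check the summability required in (10) for each of the three centered averages.

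**Small values.** Take $q_n=(\log n)^\theta$. The second inequality in (5) gives $\|V_1\|_{q_n'}\le e\max(1,\mathbb EY_1)$. By $(H_3)$, $q_nb_n\log\log n\to0$. Hence Proposition 5.1 applies.

**Intermediate values.** The moment assumption gives
$$\varepsilon_n:=\mathbb EU_1=O\big((\log T_n)^{-1/\beta}\big)=O((\log n)^{-3/4}).$$
Use (5) with $q=\max(4,H/\ell)$. For large $n$,
$$
\|J_\ell U_i\|_2^2\le\varepsilon_n^{3/2}\big(e^2\max(4,H/\ell)\big)^{\ell}.
$$
At most $n^{3/2}$ pairs $(i,j)$ with $i,j\le n$ have $\rho_{ij}>b_n$, and their covariances are at most $e^{2H}$. Applying (4) to the other pairs, we obtain
$$
\operatorname{Var}\overline U_n\le n^{-1/2}e^{2H}+\varepsilon_n^{3/2}\sum_{\ell\ge1}\Big[(4e^2b_n)^\ell+\Big(\frac{e^2b_nH}{\ell}\Big)^{\ell}\Big].
$$
The series stays bounded, because $b_n\to0$ and $b_nH=O(1)$. Since $\beta<1$, it follows that $\operatorname{Var}\overline U_n=O((\log n)^{-9/8})$. This is summable along $(n_k)$.

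**Large values.** By Markov's inequality, it is enough to sum $\mathbb EW_1$ along $(n_k)$. We have
$$
\sum_k\mathbb E\big[Y_1\mathbf 1\{\log Y_1>(\log n_k)^\beta\}\big]\le C_a\,\mathbb E\big[Y_1\log^{1/\beta}(e+Y_1)\big]<\infty .
$$

This establishes (10), and the proof of Theorem 3.1 is complete. ∎

## 6. Proof of Theorem 3.2

Put $e_u(x)=\exp(ux-u^2/2)$, so that $\mathbb Ee_u(\xi_1)=1$ and $e_u(x)\le e^{x^2/2}$. In this section,
$$
N_k=2^{2^k},\qquad \sigma_k^2=\rho(N_k).
$$
The times $t_i$ will form runs of consecutive integers of lengths $2^j$, placed far apart. Lemma A.1 bounds from below the probability that one run is exceptional. Lemma A.2 then assembles the runs.

### 6.1. Bounded functions

For $N_k\le n<N_{k+1}$ we have $\rho(n)\log\log n\le(k+1)\sigma_k^2$. Hence there is $c>0$ such that $k\sigma_k^2\ge4c^2$ for infinitely many $k$. Define $\delta>0$ by $1-\overline\Phi(c)=1/2+2\delta$.

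For these $k$, take
$$\mathcal J_k=\{j:\ 3\cdot2^{k-2}<j\le2^k\}.$$
Represent a run of length $2^j$, $j\in\mathcal J_k$, as in (16) with $n=N_k$. On the event $Z\ge\sqrt k/2$, the common factor is at least $c$. The frequency of positive values in the run then has conditional mean at least $1/2+2\delta$. As this frequency lies in $[0,1]$, it exceeds $1/2+\delta$ with conditional probability at least $\delta$.

Since $2^{k-2}\delta\,\overline\Phi(\sqrt k/2)\to\infty$, Lemma A.2 applies with $f=\mathbf 1_{(0,\infty)}$ and $y_k=1/2+\delta$. Almost surely, infinitely many dyadic blocks have frequency above $1/2+\delta$. This rules out convergence of the averages to $1/2$ and proves (i).

### 6.2. Integrable functions

Let $A_k=k2^k\sigma_k^2$. For $N_k\le n<N_{k+1}$ we have $\rho(n)\log n\log\log n\le4A_k$, so $(A_k)$ is unbounded. Taking record times, we find an infinite set $\mathcal K$ of integers $k\ge2$ along which $A_k\to\infty$ and $A_k\ge A_{k-1}$. The last inequality gives
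$$\rho(N_{k-1})\le4\sigma_k^2,\qquad k\in\mathcal K.$$

Put
$$
m_k=\min(k,A_k/6)^{1/2},\qquad u_k=\frac{m_k}{\sigma_k\sqrt k},\qquad \varepsilon_k=e^{-m_k/4}.
$$
Since $m_k\to\infty$ along $\mathcal K$, we may thin $\mathcal K$ so that $\sum_{k\in\mathcal K}\varepsilon_k<\infty$. Then
$$f=\sum_{k\in\mathcal K}\varepsilon_ke_{u_k}$$
is continuous and integrable.

Keep $\mathcal J_k$ as in Section 6.1. For $j\in\mathcal J_k$, apply (17) with $n=N_k$, $M=N_{k-1}$, $N=2^j$, $u=u_k$ and $z=\sqrt k/2$. We have
$$
u_k^2\rho(M)\le\frac{4m_k^2}{k}\le4,\qquad u_k^2=\frac{m_k^22^k}{A_k}\le\frac{2^k}6,\qquad \frac MN\le2^{-2^{k-2}} .
$$
In particular $(M/N)e^{u_k^2}\le1$, because $1/6<(\log 2)/4$. Moreover,
$$u_k\sigma_kz-u_k^2\sigma_k^2/2\ge(m_k-1)/2.$$

Thus the average of $f$ over a run of length $2^j$ exceeds
$$y_k=\tfrac12\varepsilon_ke^{(m_k-1)/2}$$
with probability at least $\overline\Phi(\sqrt k/2)/(4e^4+8)$. Along $\mathcal K$, both $y_k$ and the sum of these probabilities over $\mathcal J_k$ tend to infinity.

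Lemma A.2 now gives a.s. unbounded averages over dyadic blocks. Since $f\ge0$, the average up to $2^{j+1}$ is at least half the average over $(2^j,2^{j+1}]$. This proves (9), and hence (ii).

### 6.3. Logarithmic moments

Choose $\delta>0$ with $\alpha\beta<1-2\delta$. Then choose $\kappa\in(0,1/4)$ with $(1-2\kappa)^{-\beta}<1+\delta/4$. For large $k$, write $J=2^k$ and set
$$
\mathcal J_k=\{j:(1-\kappa)J<j\le J\},\qquad M=2^{\lceil(1-2\kappa)J\rceil},
$$
$$
z=\sqrt{2(1-\delta)\log J},\qquad u_k=z/\sigma_k,\qquad\varepsilon_k=J^{-1+2\delta}.
$$

Let $f=\sum_k\varepsilon_ke_{u_k}$. As $f(x)\le Ce^{x^2/2}$, we have $\log(e+f(x))\le C(1+x^2)$. Also $u_k^2=O(J^\beta\log J)$. Therefore
$$
\mathbb E\big[f(\xi_1)\log^\alpha(e+f(\xi_1))\big]\le C\sum_k\varepsilon_k\,\mathbb E\big(1+(\xi_1+u_k)^2\big)^\alpha\le C'\sum_k\varepsilon_k(1+u_k^{2\alpha})<\infty .
$$

Apply (17) with $n=N_k$ and $N=2^j$, $j\in\mathcal J_k$. Since $u_k^2=o(J)$, the term $(M/N)e^{u_k^2}$ tends to $0$ uniformly in $j$. For large $k$,
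$$
u_k^2\big(\rho(M)-\rho(N_k)\big)=z^2\Big(\frac{\rho(M)}{\rho(N_k)}-1\Big)\le\frac\delta2\log J .
$$
Finally, $\overline\Phi(z)=J^{-1+\delta+o(1)}$.

The average of $f$ over each run therefore exceeds $y_k=\frac12\varepsilon_ke^{z^2/2}=\frac12J^\delta$ with probability at least $J^{-1+\delta/2+o(1)}$. There are at least $\kappa J$ runs, so the sum of these probabilities tends to infinity. As in Section 6.2, Lemma A.2 gives (9). This proves (iii). ∎

## Appendix A. Technical results for the counterexamples

Throughout, $(\xi_t)$ is as in Theorem 3.2. We use Pólya's criterion: a convex sequence on $\{0,1,\dots\}$ that decreases to $0$ is a stationary covariance. Indeed, it is a nonnegative mixture of the sequences $t\mapsto(d-t)_+$, $d\geq 1$, which are covariances of moving sums.

**Lemma A.1.** *Let $1\le N\le n$ and $\sigma^2=\rho(n)$. Then*
$$
(\xi_t)_{t\le N}\ \overset{d}{=}\ (\sigma Z+\eta_t)_{t\le N},\tag{16}
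$$
*where $Z\sim\mathcal N(0,1)$ is independent of a centered Gaussian vector $\eta$ with covariance $\rho(|s-t|)-\sigma^2$. Moreover, for $1\le M\le N$ and $u,z>0$,*
$$
\mathbb P\Big(\frac1N\sum_{t\le N}e_u(\xi_t)>\frac12e^{u\sigma z-u^2\sigma^2/2}\Big)\ \ge\ \frac{\overline\Phi(z)}{4\big(e^{u^2(\rho(M)-\rho(n))}+2(M/N)e^{u^2}\big)} .\tag{17}
$$

*Proof.* The sequence $(\rho(t)-\sigma^2)_+$ is convex, nonincreasing and eventually zero. Hence it is a covariance, which gives (16).

In this representation, the average in (17) equals $e^{u\sigma Z-u^2\sigma^2/2}\,W$, where
$$W=N^{-1}\sum_{t\le N}\exp\big(u\eta_t-u^2(1-\sigma^2)/2\big).$$
We have $\mathbb EW=1$. Separating the pairs with $|s-t|<M$ from the others gives
$$
\mathbb EW^2=N^{-2}\sum_{s,t\le N}e^{u^2(\rho(|s-t|)-\sigma^2)}\le e^{u^2(\rho(M)-\sigma^2)}+2(M/N)e^{u^2}.
$$
The Paley–Zygmund inequality yields $\mathbb P(W>1/2)\ge1/(4\mathbb EW^2)$. Intersecting with the independent event $\{Z\ge z\}$ gives (17). ∎

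**Lemma A.2.** *Let $f\ge0$ be lower semicontinuous. Let $(\mathcal J_k)$ be an infinite sequence of disjoint finite intervals of positive integers, listed in increasing order. Let $y_k$ be real numbers such that*
$$
\Sigma_k:=\sum_{j\in\mathcal J_k}\mathbb P\Big(2^{-j}\sum_{t=1}^{2^j}f(\xi_t)>y_k\Big)\to\infty .
$$
*Then there exist deterministic $t_1<t_2<\cdots$ such that, a.s., infinitely many of the events*
$$
E_k=\Big\{\max_{j\in\mathcal J_k}\ 2^{-j}\sum_{2^j<i\le2^{j+1}}f(\xi_{t_i})>y_k\Big\}
$$
*occur.*

*Proof.* Within each block $2^j<i\le2^{j+1}$, let the $t_i$ be consecutive integers. Only the gaps between blocks remain to be chosen.

Fix $k$ and let the gaps between the blocks indexed by $\mathcal J_k$ tend to infinity. Since $\rho\to0$, the joint law of these blocks converges weakly to that of independent runs. The event $E_k$ is defined by an open set. By the portmanteau theorem, we can therefore fix these gaps so that
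$$\mathbb P(E_k)\ge1-e^{-\Sigma_k}-1/k.$$
By stationarity, the other gaps do not affect $\mathbb P(E_k)$, so these choices can be made for all $k$ simultaneously. Finally,
$$\mathbb P(\limsup_kE_k)\ge\limsup_k\mathbb P(E_k)=1. \qquad\blacksquare$$

## References

Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* 22.

Azriel, D. and Schwartzman, A. (2015). The empirical distribution of a large number of correlated normal variables. *J. Amer. Statist. Assoc.* 110.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. Ser. B* 57.

Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* 35.

Beśka, M. and Ciesielski, Z. (2006). Gebelein's inequality and its consequences. *Banach Center Publ.* 72.

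Delattre, S. and Roquain, E. (2012). On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing. arXiv:1210.2489.

Etemadi, N. (1981). An elementary proof of the strong law of large numbers. *Z. Wahrsch. Verw. Gebiete* 55.

Fan, J., Han, X. and Gu, W. (2012). Estimating false discovery proportion under arbitrary covariance dependence. *J. Amer. Statist. Assoc.* 107.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Kahn, J., Kalai, G. and Linial, N. (1988). The influence of variables on Boolean functions. *Proc. 29th FOCS*.

Krengel, U. (1971). On the individual ergodic theorem for subsequences. *Ann. Math. Statist.* 42.

Lyons, R. (1988). Strong laws of large numbers for weakly correlated random variables. *Michigan Math. J.* 35.

Mittal, Y. and Ylvisaker, D. (1975). Limit distributions for the maxima of stationary Gaussian processes. *Stochastic Process. Appl.* 3.

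Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.* 12.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Schwartzman, A. and Lin, X. (2011). The effect of correlation in false discovery rate estimation. *Biometrika* 98.

Shao, Q.-M. (1995). Maximal inequalities for partial sums of $\rho$-mixing sequences. *Ann. Probab.* 23.

Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. *J. R. Stat. Soc. Ser. B* 66.

Veraar, M. (2009). Correlation inequalities and applications to vector-valued Gaussian random variables and fractional Brownian motion. *Potential Anal.* 30.

Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. *Ann. Statist.* 49.
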